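\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.75in,9.5in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\cl}{c_\mathrm{lin}}
\newcommand{\cs}{c_\mathrm{s}}
\newcommand{\Wuu}{\mathcal{W}^\mathrm{uu}}

\begin{document}
\begin{center}
{\Large\bf Pattern-forming fronts in the FitzHugh--Nagumo equation\\[2pt] beyond the singular limit}\\[0.15in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We construct invasion fronts that leave a periodic wave train in their wake in the oscillatory FitzHugh--Nagumo equation, for an explicit range of the time scale ratio $\eps$. Earlier constructions require $\eps$ to lie below an unspecified threshold. We assume only $\eps\le\alpha^2/4$, where $\alpha$ is the slope of the cubic at the unstable state. For an undamped recovery variable, this says precisely that the unstable state is a node, and stationary pulled fronts cannot exist for $\eps>\alpha^2/3$. Throughout our range there is a front that is pushed, pulled, or at the transition between the two. Algebraic inequalities bound the pushed speed from both sides and confine the transition. The proof combines two comparison principles with the symmetry of the cubic and reduces the dynamics in the wake to an increasing interval map.
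\end{abstract}

\section{Introduction}

A localized disturbance of an unstable state in an oscillatory medium typically spreads behind a front, whose speed determines the wavelength of the oscillations in its wake. The front is called pulled if the linearization at the unstable state predicts this speed, and pushed if it travels faster; see \cite{vS,AHS2} for reviews.

Carter and Scheel \cite{CS} constructed fronts of both types in the FitzHugh--Nagumo equation using geometric singular perturbation theory. Their fronts have since become a test case for invasion with a patterned wake. Avery, Carter, de Rijk and Scheel proved spectral stability of the wave trains and of the fronts \cite{ACRS2,ACRS3} and nonlinear stability of pulled fronts \cite{ACRS1}. Selection of pushed fronts from steep data was shown in \cite{ACR}. The existence theory behind these results, as summarized in \cite[Theorems 1.1 and 1.2]{ACRS3}, remains perturbative. It applies for $\eps$ below an unspecified threshold that depends on the other parameters, and so does not decide whether a front exists for any given value of $\eps$. In the excitable regime, computer-assisted proofs provide pulses and periodic orbits at explicit parameter values \cite{AK,CZ}. We know of no such result for invasion fronts.

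Here we construct the fronts analytically on an explicit three-parameter region.

\paragraph{The FitzHugh--Nagumo equation.} We study
\begin{equation}\label{pde}
u_t=u_{xx}+f(u)-w,\qquad w_t=\eps(u-\gamma w-a),\qquad f(u)=u(1-u)(u-a),
\end{equation}
for $x\in\mathbb R$. With $\alpha=f'(a)=a(1-a)$, our standing assumption is
\begin{equation}\label{hyp}
0<a\le\tfrac12,\qquad 0\le\gamma<4,\qquad 0<\eps\le\tfrac14\alpha^2 .
\end{equation}
The bound on $\gamma$ says that $(a,0)$ is the only constant state. The case $1/2<a<1$ follows by symmetry.

\paragraph{Traveling waves.} Profiles depending on $\xi=x-ct$ solve
\begin{equation}\label{tw}
u_\xi=v,\qquad v_\xi=-cv-f(u)+w,\qquad w_\xi=-\delta(u-\gamma w-a),\qquad \delta=\eps/c .
\end{equation}
Set $\eta=\gamma\delta$. The decay rates at the equilibrium $(a,0,0)$ are the roots of
\[
\chi(\nu)=(\nu^2-c\nu+\alpha)(\nu+\eta)-\delta .
\]
In \S\ref{s:lin} we identify the linear spreading speed $\cl$. For $c\ge\cl$ the roots are real, $0<\lambda<\mu_2\le\mu_3$, and $\mu_2=\mu_3=:\mu$ only at $c=\cl$.

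\paragraph{Steepest fronts.} A \emph{front} is a solution of \eqref{tw} that converges to $(a,0,0)$ as $\xi\to\infty$, and whose distance to a nonconstant periodic orbit, its \emph{wake}, tends to zero as $\xi\to-\infty$. It is \emph{steep} if it lies in the strong stable manifold associated with $\mu_2,\mu_3$. It is a \emph{right} or \emph{left} front if $u>a$ or $u<a$, respectively, for large $\xi$. A steep front is
\begin{itemize}
\item \emph{pushed} if $c>\cl$ and $u-a=\rmO(\rme^{-\mu_3\xi})$;
\item \emph{pulled} if $c=\cl$ and $u-a\sim C\xi\rme^{-\mu\xi}$ with $C\ne0$;
\item \emph{transitional} if $c=\cl$ and $u-a=\rmO(\rme^{-\mu\xi})$.
\end{itemize}
The last case is the boundary between the other two; see \cite{AHS1}.

\paragraph{Invasion fronts --- main results.} The first theorem needs no assumption beyond \eqref{hyp}.

\begin{Theorem}[Wave trains and fronts]\label{t:main}
There is $\cs\ge\cl$ such that, for every $c\ge\cs$, equation \eqref{tw} has a periodic orbit $\Gamma(c)$ and a steep right front with wake $\Gamma(c)$. Along $\Gamma(c)$, the function $u$ has one maximum and one minimum per period, and the maximum exceeds $1-a$. The front with speed $\cs$ is pushed if $\cs>\cl$, and pulled or transitional if $\cs=\cl$.
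\end{Theorem}

To distinguish the cases, define for $c\ge\cl$
\begin{equation}\label{sigma}
B=\sqrt2(1-2a),\qquad \sigma(c)=2\mu_3-\mu_2-B,\qquad \kappa(c)=\lambda+\eta .
\end{equation}
The function $\sigma$ increases to infinity and $\kappa$ decreases.

\begin{Theorem}[Pushed fronts]\label{t:pushed}
If $\sigma(\cl)\le0$, and in particular whenever $a\le1/3$, then $\cs>\cl$, so that a pushed front exists. For all parameters in \eqref{hyp}, every pushed or transitional front is a right front, and its speed satisfies
\begin{equation}\label{window}
0<\sigma(c)<\kappa(c).
\end{equation}
\end{Theorem}

\begin{Theorem}[Pulled fronts]\label{t:pulled}
If $\sigma(\cl)\ge0$, there is a left pulled front. If $\sigma(\cl)\ge\kappa(\cl)$, and in particular whenever $a\ge2/5$, there is also a right pulled front with the same wake, and there is no pushed front.
\end{Theorem}

\begin{Remark}\label{r:sharp}
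Let $\gamma=0$. Then $\eps\le\alpha^2/4$ holds if and only if $(a,0)$ is a node of the kinetics. Moreover, $\chi=\nu^3-c\nu^2+\alpha\nu-\eps/c$ can have a real double root only if $\alpha^2\ge3\eps$, by Newton's inequality. The range of $\eps$ in Theorem~\ref{t:pulled} is therefore within a factor $4/3$ of the largest possible one.
\end{Remark}

\begin{Remark}
For $a<1/3$, the interval of speeds \eqref{window} shrinks to $(1+a)/\sqrt2$ as $\eps\to0$, in agreement with \cite{CS}. The region \eqref{hyp} contains the values $\eps=0.001$, $a\in\{0.1,0.2,0.4\}$ simulated in \cite{CS}, and the values $(a,\gamma,\eps)=(0.28,0.1,0.005)$ of \cite[Figure 1]{ACRS3}.
\end{Remark}

Several of our tools are classical. Shooting was applied to FitzHugh--Nagumo waves by Hastings \cite{H}, and our parabolic barriers are modeled on the explicit fronts of the scalar cubic equation \cite{HR}. Reducing the dimension by showing that an invariant set is unordered is an idea of Hirsch; see \cite{S}. Monotone feedback yields Poincar\'e--Bendixson theorems \cite{MS}, and has been used to identify periodic wakes in delay equations \cite{DN}. In our coordinates, \eqref{tw} is cooperative only outside the strip where $f'(u)>\alpha$. Inside the strip it has a different comparison principle, with $u$ as the independent variable. The main work is to show that order survives the passage from one principle to the other.

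\paragraph{Outline.} We treat the linearization in \S\ref{s:lin}. In \S\ref{s:exc} we analyze half an oscillation and set up the shooting argument. We construct the wave trains and prove the theorems in \S\ref{s:fronts}, and discuss what remains open in \S\ref{s:disc}.

\section{Spreading speed and spatial eigenvalues}\label{s:lin}

We write
\[
b=\mu_2+\mu_3,\qquad d=\mu_2\mu_3,\qquad D=(\mu_2-\lambda)(\mu_3-\lambda).
\]

\begin{Lemma}\label{l:lin}
There is $\cl\in(0,2\sqrt\alpha)$ such that for $c\ge\cl$ the roots of $\chi$ satisfy $0<\lambda<\mu_2\le\mu_3$, with $\mu_2=\mu_3$ exactly at $\cl$. As $c$ increases, $\mu_3$ increases to infinity, while $\mu_2$ and $\kappa$ decrease. Furthermore,
\begin{equation}\label{gap}
\lambda\le\kappa\le\tfrac14\sqrt d,\qquad D\ge2\kappa\sqrt d .
\end{equation}
\end{Lemma}

\begin{proof}
Let $m(\zeta)=\zeta-\alpha+\eps/(\zeta+\eps\gamma)$. A number $\nu>0$ is a root of $\chi$ if and only if $\zeta=c\nu$ satisfies $c=\zeta/\sqrt{m(\zeta)}$, and then $\nu=\sqrt{m(\zeta)}$. The function $m$ is convex. Its zeros solve $\zeta^2-(\alpha-\eps\gamma)\zeta+\eps(1-\alpha\gamma)=0$, which has discriminant $(\alpha+\eps\gamma)^2-4\eps\ge0$. They satisfy $0<\zeta_1\le\zeta_2<\alpha$.

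On $(0,\zeta_1)$, $m$ decreases and $\zeta/\sqrt m$ increases from $0$ to $\infty$. This gives the root $\lambda$, which decreases with $c$. On $(\zeta_2,\infty)$, $m$ increases and $\zeta/\sqrt m$ tends to infinity at both ends. Let $\cl$ be its minimum; evaluation at $\zeta=2\alpha$ gives $\cl<2\sqrt\alpha$. Since $\chi$ is cubic, $\zeta/\sqrt m$ takes no value more than twice on this interval, so it is strictly monotone on each side of its minimum. This proves the statements about $\mu_2$ and $\mu_3$.

Comparing coefficients and evaluating $\chi(-\eta)$, we find
\begin{equation}\label{vieta}
c=b+\kappa,\qquad \alpha=d+\kappa b+\kappa\eta,\qquad \lambda d=\delta(1-\alpha\gamma),\qquad \eps=c\kappa(d+\eta b+\eta^2).
\end{equation}
Hence
\[
0\le\alpha^2-4\eps=(d-\kappa b)^2-4\kappa^2d-\kappa\eta\big[4(b+\kappa)(b+\eta)-2d-2\kappa b-\kappa\eta\big].
\]
The bracket is positive, so $|d-\kappa b|\ge2\kappa\sqrt d>0$. Thus $d-\kappa b$ keeps its sign if we first move $c$ to $2\sqrt\alpha$ and then let $\eps\to0$, where it tends to $\alpha$. We conclude that $d\ge\kappa(b+2\sqrt d)$. Now \eqref{gap} follows from $b\ge2\sqrt d$ and $D\ge d-\kappa b$.
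\end{proof}

\begin{Remark}
The speed $c=\cl$ is the linear spreading speed in the sense of pinched double roots. Modes $\rme^{\nu x+\Lambda t}$ satisfy $\Lambda+\eps/(\Lambda+\eps\gamma)=\alpha+\nu^2$. Suppose that $\nu=-\mu+\mathrm ik$ and that the mode is neutral in the comoving frame, $\Lambda=c\mu+\mathrm i\theta$. By \eqref{vieta}, the real part of this relation gives $c^2k^2\le\kappa\theta^2/(\mu+\eta)$, and the imaginary part gives $c|k|\ge|\theta|$. Hence $k=\theta=0$. Modes with large $|k|$ decay, so all modes with $k\ne0$ decay. Consequently the two roots that meet at $\nu=-\mu$ stay on opposite sides of $\mathrm{Re}\,\nu=-\mu$ for positive growth rates, and faster frames are stable in the weight $\rme^{\mu\xi}$.
\end{Remark}

\section{Analysis of a single excursion}\label{s:exc}

\subsection{Adapted coordinates}\label{s:coord}

Let $c\ge\cl$. We use $\tau=-\xi$, with $'=\rmd/\rmd\tau$, so that fronts start at the equilibrium. With $U=(u-a)/\sqrt2$ and $W=w/\sqrt2$, equation \eqref{tw} reads
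\begin{equation}\label{UW}
U''-cU'+\alpha U+n(U)=W,\qquad W'=\delta U-\eta W,\qquad n(U)=BU^2-2U^3 .
\end{equation}
Eliminating $W$ gives $\chi(\partial_\tau)U=-(\partial_\tau+\eta)n(U)$. The variables $V=U'$ and $Y=U''-bU'+dU+n(U)$ therefore solve
\begin{equation}\label{S}
U'=V,\qquad V'=bV-dU-n(U)+Y+\phi,\qquad Y'=\lambda Y-\kappa n(U)
\end{equation}
with $\phi=0$. We call this system $S_\phi$. Its solutions satisfy
\begin{equation}\label{Yid}
Y'=\lambda(V'-bV)+G(U)-\lambda\phi,\qquad G(U)=\lambda dU-\eta n(U)=\delta U\big[1-\gamma(\alpha+BU-2U^2)\big].
\end{equation}
Since $\alpha+B^2/8=1/4$ and $\gamma<4$, the function $G$ has the sign of $U$. Set
\[
U_*=B/3,\qquad Y_*=\kappa n(U_*)/\lambda,\qquad \phi_*=G(U_*)/\lambda\in[0,dU_*].
\]
For $U>U_*$ we have $n'(U)<0$, so $G$ increases there. The identity $n(U_*-U)=n(U_*)-n(U)$ shows that the reflection
\[
\mathcal R(U,V,Y)=(U_*-U,-V,Y_*-Y)
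\]
maps solutions of $S_\phi$ to solutions of $S_{\hat\phi}$, where $\hat\phi=\phi_*-\phi$. We only use $\phi\in\{0,\phi_*\}$. Each of these systems has one equilibrium, which is a source. We write $\Wuu$ for its strong unstable manifold associated with $\mu_2,\mu_3$.

A system is \emph{cooperative} on a convex region if its Jacobian has nonnegative off-diagonal entries there. By Kamke's theorem, componentwise ordered solutions then remain ordered while in that region. Nonnegative nonzero solutions of the linearization remain nonnegative, and become strictly positive where the Jacobian is irreducible \cite[Chapters 3 and 4]{S}. We apply this in two ways. Let
\[
P=V'-\mu_3V=\mu_2(V-\mu_3U)+Y-n(U)+\phi .
\]
\begin{itemize}
\item[(C1)] In the variables $(U,V-\mu_3U,Y)$, system \eqref{S} is cooperative for $U\ge U_*$ and irreducible for $U>U_*$. The vector field $(V,P,Y')$ is nondecreasing in these variables, and it solves the linearization. In particular, if $U\ge U_*$ and $V,P,Y'\ge0$ at some time on a nonconstant solution, then $V,P,Y'>0$ at all later times.
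\item[(C2)] Where $V\ne0$, take the distance traveled by $U$ as the independent variable. The planar system for $(V,Y)$ has right-hand side $(V',Y')/|V|$, with off-diagonal derivatives $1/|V|$ and $-VY'/|V|^3$. It is cooperative in each of the regions $\{V>0>Y'\}$ and $\{V<0<Y'\}$, which are convex for fixed $U$.
\end{itemize}
A solution \emph{escapes} if $U>U_*$ and $V,P,Y'>0$ at some time. This is an open condition.

\begin{Lemma}\label{l:mono}
On a nonconstant solution, $U$ cannot be both monotone and bounded on a maximal forward interval. If $V>0$ on such an interval, the solution escapes.
\end{Lemma}

\begin{proof}
Suppose $U$ is monotone and bounded. The solution is global because \eqref{S} is linear in $(V,Y)$. Then $Y$ is the sum of a convergent function and a multiple of $\rme^{\lambda\tau}$. Integrating the equation for $U''$ against translates of a test function shows that this multiple vanishes. Likewise $V$ is convergent up to a multiple of $\rme^{b\tau}$, which vanishes since $U$ is bounded. The solution thus converges to the source, which is impossible.

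If $V>0$ throughout, it follows that $U\to\infty$. The function $W=Y-\kappa V+(\alpha-d)U$ solves $W'=\delta U-\eta W-\kappa\phi$ and is therefore bounded below. Hence
\[
P=(\mu_2+\kappa)V-\alpha U-n(U)+W+\phi\quad\text{and}\quad Y'=\lambda\big(W+\kappa V-(\alpha-d)U\big)-\kappa n(U)
\]
tend to $+\infty$.
\end{proof}

\subsection{High, low and regular excursions}

\emph{From here to the end of \S\ref{s:per}, we assume $\sigma(c)\ge0$.} Let $\Sigma=\{U=0,\ V>0,\ Y<0\}$. An \emph{excursion} is a solution of $S_\phi$ of one of three kinds:
\begin{itemize}
\item[(a)] it starts in $\Sigma$ at $\tau=0$;
\item[(b)] $\phi=0$, $B>0$, and it lies in $\Wuu$ with $U,V>0$ near $\tau=-\infty$;
\item[(c)] $\phi=\phi_*$, and it lies in $\Wuu$ with $U>U_*$, $V>0$ near $\tau=-\infty$. We allow this kind only if $B=0$ or $c=\cl$.
\end{itemize}
Kind (b) will give right fronts, and kind (c) will give left fronts after reflection. When $B=0$, the two systems coincide and kind (c) gives both.

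On $\Wuu$ for $S_0$ we have $Y(\tau)=-\kappa\int_{-\infty}^\tau\rme^{\lambda(\tau-s)}n(U(s))\,\rmd s$. Thus $Y,Y'<0$ initially for kinds (a) and (b), whereas $Y'>0$ initially for kind (c).

Let $\tau_2$ be the first zero of $V$, if there is one. For kinds (a) and (b), suppose that $Y'$ has a first zero $\tau_1\le\tau_2$. Then $\kappa n(U)=\lambda Y<0$ at $\tau_1$, so
\begin{equation}\label{tau1}
U(\tau_1)>B/2=\tfrac32U_* .
\end{equation}
For kind (c), set $\tau_1=-\infty$. In all cases, $Y''=\lambda Y'-\kappa n'(U)V$ gives $Y'>0$ on $(\tau_1,\tau_2]$.

If $V'(\tau_2)<0<Y'(\tau_2)$, let $(\tau_2,\tau_3)$ be the maximal interval on which
\[
V<0,\qquad Y'>0,\qquad U>U_* .
\]
It is bounded by Lemma~\ref{l:mono}. We call the excursion
\begin{itemize}
\item \emph{high} if (H1) $V$ has no zero, or (H2) $V'(\tau_2)=0<Y'(\tau_2)$, or (H3) $V(\tau_3)=0$;
\item \emph{low} if (L1) $Y'(\tau_2)\le0$, or (L2) $V(\tau_3)<0$ and, in addition, $Y'(\tau_3)=0$ or $P\le0$ on $[\tau_2,\tau_3]$;
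\item \emph{regular} otherwise.
\end{itemize}
A regular excursion thus satisfies
\begin{equation}\label{reg}
U(\tau_3)=U_*,\qquad V(\tau_3)<0,\qquad Y(\tau_3)>Y_*,\qquad \max_{[\tau_2,\tau_3]}P>0 .
\end{equation}
The reflection of its state at $\tau_3$ lies in $\Sigma$ and starts an excursion of $S_{\hat\phi}$, which we call its \emph{successor}.

The last condition in \eqref{reg} is what will allow us to pass from (C1) to (C2). For shooting, we must know what happens when it barely fails. The next two lemmas show that the reflected solution then escapes.

\subsection{Amplitude and escape estimates}

The first lemma gives two criteria for escape. One of them involves the inequality
\begin{equation}\label{crit}
V_0\Big(\frac74V_0-\frac{11}8\lambda\mu_3\Big)>\lambda\phi ,
\end{equation}
which for $V_0>0$ is preserved when $V_0$ increases.

\begin{Lemma}\label{l:esc}
Consider a solution of $S_\phi$ with $U(0)=0$ and $V(0)=V_0>0$. Suppose that either
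\begin{itemize}
\item[(i)] $P(0)\ge0$ and \eqref{crit} holds, or
\item[(ii)] $Y(0)=0$ and $V_0\ge\lambda b/2$.
\end{itemize}
Then $V>0$ for as long as the solution exists.
\end{Lemma}

\begin{proof}
For constants $\rho,\ell$, put $Z=V-\rho U+\ell U^2$ and $H=Z'=V'-(\rho-2\ell U)V$. Differentiating \eqref{S} and using \eqref{Yid}, we obtain
\begin{align}
H'&=(b+\lambda-\rho+2\ell U)H+AV+G(U)-\lambda\phi,\label{H}\\
A&=2\ell Z+(b-\rho)(\rho-\lambda)-d+2\big[\ell(3\rho-b-\lambda)-B\big]U+6(1-\ell^2)U^2.\notag
\end{align}
As long as $H\ge0$, we have $Z\ge V_0$, $V>0$ and $U\ge0$. It suffices to show that $H$ remains nonnegative.

(i) Let $B_0=2\mu_3-\mu_2$, so that $B_0\ge B$ and $B_0\ge\mu_3\ge4\lambda$. Choose $\rho=\mu_3$ and $\ell=1-\lambda/(2B_0)\in[7/8,1)$. Then $H(0)=P(0)\ge0$, and
\begin{align*}
A&\ge2\ell Z-\lambda\mu_2-2\lambda(\tfrac12+\ell)U+\frac{3(1+\ell)\lambda}{B_0}U^2
\ \ge\ 2\ell Z-\lambda\mu_2-\frac{(\frac12+\ell)^2}{3(1+\ell)}\lambda B_0\\
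&\ge\frac74V_0-\lambda\Big(\mu_2+\frac38B_0\Big)\ \ge\ \frac74V_0-\frac{11}8\lambda\mu_3\ >\ 0 .
\end{align*}
For $0\le U\le U_*$ we have $G\ge0$, and $V=Z+U(\mu_3-\ell U)\ge V_0$ because $U_*\le\mu_3$. For $U\ge U_*$ we have $G(U)\ge\lambda\phi_*\ge\lambda\phi$. In both ranges, \eqref{H} and \eqref{crit} give $H'>0$ whenever $H=0$.

(ii) Choose $\rho=\mu_3+\lambda/3$ and $\ell=1$. Then
\[
A=2Z-\tfrac13\lambda(2\mu_2+\mu_3)+\tfrac29\lambda^2+2\sigma U>2V_0-\tfrac12\lambda b>0 .
\]
We have $H(0)=(b-\rho)V_0+\phi>\phi$, and \eqref{H} gives $H'\ge AV>0$ whenever $H=\phi$. Hence $H>\phi\ge0$ throughout.
\end{proof}

The second lemma bounds the amplitude from below.

\begin{Lemma}\label{l:amp}
Suppose that $\tau_3$ is defined and that $P(\tau^\circ)\ge0$ for some $\tau^\circ\in[\tau_2,\tau_3]$. Then $Q=U(\tau_2)-U_*$ exceeds $4\lambda/5$, and \eqref{crit} holds with $V_0=\mu_3Q$ and with $\hat\phi$ in place of $\phi$.
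\end{Lemma}

\begin{proof}
Shift time so that $\tau_2=0$, and set
\[
R=U-U_*,\quad N=BR^2+2R^3,\quad E=Y',\quad p=\hat\phi/d\in[0,U_*],\quad z=\mu_3(R+p)-R' .
\]
Applying \eqref{S} and \eqref{Yid} to the reflected solution gives
\[
E'=\lambda E+\kappa N',\qquad -P=z'=\mu_2z-\frac{E-\eta N}{\lambda}\ge\mu_2z-\frac E\lambda\qquad\text{on }(\tau_1,\tau_3].
\]
Since $N$ increases before $\tau=0$ and decreases afterwards, $E\le E_0\rme^{\lambda\tau}$, where $E_0=E(0)>0$. At $\tau^\circ$ we have $z\le E/(\lambda\mu_2)$. Integrating the inequality for $z$ backward from $\tau^\circ$ yields
\[
z\le\frac{E_0\rme^{\lambda\tau}}{\lambda(\mu_2-\lambda)}\qquad\text{on }(\tau_1,\tau^\circ].
\]
At $\tau=0$ we have $R+p=z/\mu_3$. Integrating $(R+p)'=\mu_3(R+p)-z$ backward then yields $R+p\le E_0\rme^{\lambda\tau}/(\lambda D)$ on $(\tau_1,0]$. Finally, $\rme^{-\lambda\tau}E\to0$ as $\tau\downarrow\tau_1$, so $E_0=\kappa\int_{\tau_1}^0\rme^{-\lambda\tau}N'\,\rmd\tau$. Inserting the bound for $\rme^{-\lambda\tau}$ and writing $R_1=R(\tau_1)$, we arrive at
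\begin{equation}\label{int}
\int_{R_1}^Q\frac{6R(R+U_*)}{R+p}\,\rmd R\ \ge\ \frac{\lambda D}{\kappa}\ \ge\ 2\lambda\sqrt d .
\end{equation}

Suppose first that $R_1\ge U_*/2$. By \eqref{tau1}, this covers kinds (a) and (b), and it also covers kind (c) with $B=0$. Dropping $p$ in \eqref{int} and using \eqref{gap}, we get
\[
8\lambda^2\le2\lambda\sqrt d\le3Q^2+6U_*Q-\tfrac{15}4U_*^2\le\tfrac{27}5Q^2 .
\]
Hence $Q\ge6\lambda/5$, and the left side of \eqref{crit} is at least $\frac{29}{48}\mu_3^2Q^2$. This suffices if $p=0$. If $p>0$, then $(R+U_*)/(R+p)\le U_*/p$, and \eqref{int} gives $2\lambda\sqrt d\,p\le3U_*Q^2$. With $s=\sqrt{\mu_2/\mu_3}$, the assumption $\sigma\ge0$ gives $\sqrt d\,U_*\le\frac13s(2-s^2)\mu_3^2<\frac25\mu_3^2$. Therefore
\[
\lambda\hat\phi=\lambda dp\le\tfrac32\sqrt d\,U_*Q^2<\tfrac35\mu_3^2Q^2<\tfrac{29}{48}\mu_3^2Q^2 .
\]

It remains to treat kind (c) at $c=\cl$. Here $\hat\phi=0$, $B\le\mu$ and $\lambda\le\kappa\le\mu/4$, so $D/\kappa\ge9\mu/4$. The first inequality in \eqref{int} gives $3Q^2+2\mu Q\ge\frac94\lambda\mu$. If $Q\le4\lambda/5$, the left side would be at most $\frac{52}{25}\lambda\mu$, which is smaller. Thus $Q>4\lambda/5$, and \eqref{crit} follows from $\frac75>\frac{11}8$.
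\end{proof}

\subsection{The shooting argument}

Below, nearby excursions are of the same kind and have nearby initial points. For kinds (b) and (c), the initial point is taken close to the equilibrium, with $V>0$ at all earlier times. The speed may also vary, within the range allowed for that kind.

\begin{Proposition}\label{p:open}
Regularity is an open condition, and the successor depends continuously on the excursion. An excursion near a high one is either high, or regular with a low successor. An excursion near a low one is either low, or regular with a high successor.
\end{Proposition}

\begin{proof}
The first statement follows from the strict inequalities in \eqref{reg} and transversality at $\tau_2$ and $\tau_3$. For the others, note that $V''=Y'\ne0$ wherever $V=V'=0$ on a nonconstant solution.

\emph{Case (H1).} The solution escapes by Lemma~\ref{l:mono}. By (C1), nearby excursions satisfy (H1).

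\emph{Case (H2).} The solution escapes immediately after $\tau_2$, by (C1). A nearby excursion has $Y'>0$ and $U>U_*$ on a short interval around $\tau_2$. It has $V>0$ before that interval and has escaped at its end. It therefore satisfies (H1), (H2) or (H3).

\emph{Case (H3).} At $\tau_3$, \eqref{Yid} gives $Y'\ge\lambda V'\ge0$. If $V'(\tau_3)=0$, then $V''(\tau_3)>0$, contradicting $V<0$ before $\tau_3$. So $V',Y'>0$ at $\tau_3$. On a nearby excursion, $V$ has a second zero near $\tau_3$, and $Y'>0$ between its two zeros, endpoints included. If $U\ge U_*$ at the second zero, (H3) holds. Otherwise $U$ crosses $U_*$ shortly before it, at a time when $P>0$. The excursion is then regular, and its successor satisfies (L1).

\emph{Case (L1).} Here $V'(\tau_2)<0$, since $V'=0$ would give $V''<0$, contradicting $V>0$ before $\tau_2$. If $Y'(\tau_2)<0$, then (L1) persists. If $Y'(\tau_2)=0$, then $U(\tau_2)>U_*$ by \eqref{tau1}, and $Y''=0$, $Y'''=-\kappa n'(U)V'<0$ at $\tau_2$. So $V,Y'<0$ shortly after $\tau_2$, and nearby excursions satisfy (L1) or (L2).

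\emph{Case (L2).} If $U(\tau_3)>U_*$, then $Y'=0$ and $Y''=-\kappa n'(U)V<0$ at $\tau_3$, so (L2) persists. Now let $U(\tau_3)=U_*$. Since $V(\tau_3)<0$, nearby excursions are low or regular, and they are low if $P<0$ on $[\tau_2,\tau_3]$. Otherwise Lemma~\ref{l:amp} applies. We claim that Lemma~\ref{l:esc} then applies to the reflected solution $(\hat U,\hat V,\hat Y)$ at time $\tau_3$. By Lemma~\ref{l:mono} and the openness of escape, the claim implies that successors of nearby regular excursions satisfy (H1).

If $P\le0$ on $[\tau_2,\tau_3]$, then $V-\mu_3U$ is nonincreasing there, so $\hat V(\tau_3)\ge\mu_3Q$. The reflection changes the sign of $P$, and condition (i) holds.

If $Y'(\tau_3)=0$, then $\hat Y(\tau_3)=0$ and $\hat Y\ge0$ on $[\tau_2,\tau_3]$. The concave function $d+B\hat U-2\hat U^2$ equals $\mu_2\sigma/2\ge0$ at $\hat U=-\mu_2/2$, so $d\hat U+n(\hat U)\le0$ for $-\mu_2/2\le\hat U\le0$. In that range $\hat V'\ge b\hat V$. Hence $\hat V(\tau_3)\ge b\min\{Q,\mu_2/2\}\ge\lambda b/2$, and condition (ii) holds.
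\end{proof}

The proof and (C1) also show that a high excursion never falls below $U_*$ once it has reached this level.

Number an excursion and its consecutive successors $0,1,2,\dots$. We call it \emph{persistent} if all of them are regular. Otherwise, consider the first one that is not regular. The excursion \emph{overshoots} if that one is high with even index or low with odd index, and it \emph{undershoots} in the remaining cases. By Proposition~\ref{p:open}, overshooting and undershooting are open conditions. We obtain the following shooting principle.
\begin{itemize}
\item[(S)] A connected family of excursions with an overshooting member and an undershooting member has a persistent member.
\end{itemize}

\section{Construction of wave trains and fronts}\label{s:fronts}

We first show that the persistent points of $\Sigma$ form a curve, and then study the return map on this curve. We use $(V,Y)$ as coordinates on $\Sigma$, ordered componentwise. For regular $q\in\Sigma$, we write $T(q)\in\Sigma$ for the initial point of the successor.

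\subsection{Monotonicity}

\begin{Lemma}\label{l:twist}
At every regular point, all entries of the Jacobian of $T$ are negative. If $q\le\tilde q$ are regular, then so is every point between them.
\end{Lemma}

\begin{proof}
Take a nonnegative nonzero variation of the initial point. By (C2), the variation of $(V,Y)$ at fixed $U$ is still nonnegative and nonzero when $U$ first reaches $U_*$. From that moment, follow the variation $(x_1,x_2,x_3)$ of $(U,V-\mu_3U,Y)$ at fixed time, starting with $x_1=0$. By (C1), all three components are positive on $[\tau_2,\tau_3]$. On $(\tau_2,\tau_3]$, the corresponding variation of $(V,Y)$ at fixed $U$ is
\[
\Big(x_2+\frac{P}{|V|}x_1,\ \ x_3+\frac{Y'}{|V|}x_1\Big).
\]
Both entries are positive at a time when $P>0$, and by (C2) they remain positive up to $\tau_3$. The reflection reverses both signs.

For the second statement, let $q\le\tilde q$ be any points of $\Sigma$. It suffices to show that $\tilde q$ is not low if $q$ is regular, and that $q$ is not high if $\tilde q$ is regular. If $q$ is regular or high, its solution reaches $U_*$ with $V>0$. By (C2), so does that of $\tilde q$, and the states are still ordered. Synchronize the two solutions at this moment. By (C1), each of $U,V,Y,P,Y'$ is then at most its counterpart for $\tilde q$, as long as both solutions exist and $U\ge U_*$.

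Suppose that $q$ is high and $\tilde q$ is regular. Then $U_*\le U\le\tilde U$, so the comparison holds up to $\tilde\tau_3$. At that time $U=U_*$ and $V<0$, which is impossible on a high excursion.

Suppose that $q$ is regular and $\tilde q$ is low. The comparison gives $\tilde\tau_2\ge\tau_2$ and $\tilde Y'(\tau_2)>0$, hence $\tilde Y'(\tilde\tau_2)>0$. So $\tilde q$ satisfies (L2), and the comparison gives $\tilde\tau_3\ge\tau_3$. Since $\tilde Y(\tilde\tau_3)\ge Y(\tau_3)>Y_*$ and $n\le n(U_*)$ on $[U_*,\infty)$, we have $\tilde Y'(\tilde\tau_3)>0$. Next, choose $\tau^\circ\in[\tau_2,\tau_3]$ with $P(\tau^\circ)>0$. Then $\tilde P,\tilde Y'>0$ at $\tau^\circ$. We must have $\tau^\circ>\tilde\tau_2$, since otherwise (C1) would give $\tilde V>0$ at all later times. Both alternatives in (L2) are thus excluded, a contradiction.
\end{proof}

\begin{Lemma}\label{l:bdd}
A persistent excursion continues to a global solution that is bounded in forward time. The total duration of its first $j$ successors tends to infinity with $j$.
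\end{Lemma}

\begin{proof}
We undo the reflections and use \eqref{UW}, with $g(U)=\alpha U+n(U)$. Suppose that $U$ has a local maximum $M$, where $M$ is large. Then $W\le g(M)<0$ there. In backward time,
\[
\dot U=-V,\qquad \dot V=-cV+g(U)-W,\qquad \dot W=-\delta U+\eta W .
\]
While $U>0$, the function $W$ decreases. Since $g(U)>g(M)$ for $U<M$, it follows that $V>0$. Moreover $U$ reaches $M/2$, since otherwise $W\to-\infty$ and $V\to\infty$. During the next unit of time, and while $U\ge-2M$, we have
\[
g(U)-W\ge g(M/2)-g(M)-2\delta M\ge M^3 .
\]
Thus $V\ge M^3(1-\rme^{-ct})/c$ after time $t$, and $U$ decreases to $-2M$ within this unit of time. The same argument applies to minima.

The consecutive extreme values of $U$ therefore satisfy $|M_{j+1}|\le\max\{C,|M_j|/2\}$ for a constant $C$, so $U$ is bounded. At its critical points, $Y$ equals $\kappa n(U)/\lambda$, and every successor contains such a point. So $Y$ is bounded. Between zeros of $V$, the extreme values of $V$ satisfy $bV=dU+n(U)-Y$, so $V$ is bounded too. By Lemma~\ref{l:amp}, $U$ varies by more than $4\lambda/5$ during each successor. This bounds the durations from below.
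\end{proof}

\begin{Proposition}\label{p:curve}
For $\phi\in\{0,\phi_*\}$, the persistent points of $\Sigma$ form the graph $\{(V_\phi(X),-X):X\in I_\phi\}$ of a continuous, strictly increasing function $V_\phi$ on an interval $I_\phi\subset(0,\infty)$ that is unbounded above.
\end{Proposition}

\begin{proof}
We first show that two distinct persistent points cannot be ordered. Suppose they are. By Lemma~\ref{l:twist}, the segment joining them consists of regular points, and its image is a curve that is monotone in both coordinates, with ordered persistent endpoints. By induction, the whole segment is persistent and all of its images are such curves. Their lengths are controlled by their endpoints, and so are bounded by Lemma~\ref{l:bdd}.

On the other hand, let $\mathcal J_j$ be the Jacobian of the $j$-fold successor map at a persistent point. The divergence of \eqref{S} is $b+\lambda$, so Liouville's formula gives
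\[
|\det\mathcal J_j|=\frac{V_0}{V_j}\,\rme^{(b+\lambda)t_j},
\]
where $V_0,V_j$ are the initial and final values of $V$ on $\Sigma$ and $t_j$ is the elapsed time. This tends to infinity by Lemma~\ref{l:bdd}. The entries of $\mathcal J_j$ share one sign, so
\[
|\mathcal J_jx|_1\ge\min\{|x_1|,|x_2|\}\,|\det\mathcal J_j|^{1/2}\qquad\text{whenever }x_1x_2>0 .
\]
This applies to every tangent vector of the first image of the segment. By Fatou's lemma the lengths tend to infinity, a contradiction.

Now write $X=-Y$. For fixed $X$, points with large $V$ are high, by Lemma~\ref{l:esc}(i). For fixed $V$, points with large $X$ are low. Indeed, $V'\le C-X$ while $U$ and $V$ stay bounded, so $V$ vanishes within time $\rmO(1/X)$, with $Y'<0$.

By (S), there is a persistent point $q$. The points of $\Sigma\setminus\{q\}$ above $q$ form a connected set that contains high points and no persistent ones. By (S), they all overshoot. Likewise, all points below $q$ undershoot. Another application of (S) gives a persistent point for every larger value of $X$. The absence of ordered pairs shows that $V_\phi$ is well defined and strictly increasing. It is continuous because overshooting and undershooting are open conditions.
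\end{proof}

\subsection{Periodic orbits}\label{s:per}

\begin{Proposition}\label{p:per}
At a given speed $c$, all persistent excursions of kinds (b) and (c), viewed as solutions of \eqref{tw}, converge as $\tau\to\infty$ to one and the same periodic orbit $\Gamma(c)$. Along $\Gamma(c)$, the function $u$ has one maximum and one minimum per period, and the maximum exceeds $1-a$.
\end{Proposition}

\begin{proof}
The map $T$ induces continuous maps $\theta_\phi:I_\phi\to I_{\hat\phi}$. They are injective, because the initial point of an excursion of kind (a) is recovered by flowing backward until $U=0$. Hence they are strictly monotone.

Consider two persistent excursions of $S_\phi$, of any kinds, whose successors have coordinates $X_1\le\tilde X_1$. By Proposition~\ref{p:curve}, their values of $(|V|,Y)$ are ordered when they return to $U_*$. Reversing the independent variable in (C2) gives a cooperative system for $(|V|,Y)$. The order therefore persists as we follow both solutions backward towards their peaks, and
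\begin{equation}\label{peak}
U(\tau_2)\le\tilde U(\tilde\tau_2).
\end{equation}
For the persistent excursion starting at $X\in I_\phi$, we have $\kappa n(U(\tau_1))=\lambda Y(\tau_1)\le-\lambda X$. Its peak thus tends to infinity with $X$. Given any persistent excursion of $S_\phi$ with successor coordinate $X_1$, \eqref{peak} now implies that $\theta_\phi(X)>X_1$ for large $X$. In particular, $\theta_\phi$ is increasing.

Let this excursion be of kind (b) or (c). It has $U>0$ on $(-\infty,\tau_3)$, so $X_1$ does not belong to the interval $\theta_\phi(I_\phi)$. Consequently $X_1$ lies below that interval. The return map $\Pi=\theta_\phi\circ\theta_{\hat\phi}$ is increasing, we have $X_1<\Pi(X_1)$, and $X_1$ lies below every fixed point of $\Pi$. The iterates of $X_1$ increase and are bounded by Lemma~\ref{l:bdd}. They converge to a fixed point, which is necessarily the smallest one.

The increasing maps $\theta_\phi$ and $\theta_{\hat\phi}$ exchange the smallest fixed points of the two return maps. The corresponding periodic orbit $\Gamma(c)$ is therefore independent of $\phi$ and of the excursion. Convergence of the solution to $\Gamma(c)$ follows from continuity of the flow. One period consists of two regular excursions, each with one zero of $V$. By \eqref{tau1}, the maximum of $u$ exceeds $a+B/\sqrt2=1-a$.
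\end{proof}

\subsection{Solutions with steep decay}

Now let $c\ge\cl$ be arbitrary. There are unique solutions of $S_0$ with
\[
\psi_c^\pm(\tau)=\pm\rme^{\mu_3\tau}(1,\mu_3,0)+\rmO(\rme^{2\mu_3\tau}),\qquad\tau\to-\infty .
\]
They are obtained by variation of constants from $-\infty$ and the contraction principle, since $2\mu_3$ exceeds every eigenvalue. The same argument shows that they depend continuously on $c\ge\cl$, and that every nonzero solution of size $\rmO(\rme^{\mu_3\tau})$ is a translate of one of them. At $c=\cl$ the double eigenvalue has a Jordan block, and all other nonzero solutions in $\Wuu$ satisfy $U\sim C\tau\rme^{\mu\tau}$ with $C\ne0$.

\begin{Lemma}\label{l:psi}
\begin{itemize}
\item[(i)] Along $\psi_c^-$ we have $V<0$ at all times.
\item[(ii)] If $\sigma\ge\kappa$, then $V>0$ at all times along $\psi_c^+$.
\item[(iii)] If $\sigma\le0$, then $\psi_c^+$ is unbounded. If $\sigma=0$, it is a low excursion.
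\end{itemize}
\end{Lemma}

\begin{proof}
The functions $z=V-\mu_3U$ and $j=(\mu_2-\lambda)z+Y$ satisfy
\[
U'=\mu_3U+z,\qquad z'=\lambda z+j-n(U),\qquad j'=\mu_2j-(\mu_2+\eta)n(U).
\]
Since $n\ge0$ for $U\le0$, the octant $\{U,z,j\le0\}$ is forward invariant. Along $\psi_c^-$ we have $z,j=\rmO(\rme^{2\mu_3\tau})$, so variation of constants from $-\infty$ places this solution in the octant. This proves (i).

Along $\psi_c^+$, set $Z=V-\mu_3U+U^2$ and $J=(\mu_2-\lambda)Z+Y+\kappa U^2$. The cubic terms cancel, and
\begin{equation}\label{ZJ}
Z'=(\lambda+2U)Z+J+(\sigma-\kappa)U^2,\qquad J'=\mu_2J+(\mu_2+\eta)(2UZ+\sigma U^2).
\end{equation}
While $U>0$, this is a cooperative linear system for $(Z,J)$ with forcing proportional to $U^2$. Both $Z$ and $J$ are $\rmO(\rme^{2\mu_3\tau})$, so they are given by variation of constants from $-\infty$.

If $\sigma\ge\kappa$, we obtain $Z,J\ge0$, and then $Z'\ge0$. Thus $V'\ge(\mu_3-2U)V$, which proves (ii).

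If $\sigma\le0$, we obtain $Z<0$ and $J\le0$ while $U>0$. Then $V<U(\mu_3-U)$, so $U<\mu_3$, and
\[
P=Z'-2UV=\lambda Z+J+(\sigma-\kappa)U^2-2U^2(\mu_3-U)<0 .
\]
A high or regular excursion of kind (b) attains $P\ge0$ while $U$ is still positive, so $\psi_c^+$ is low when $\sigma=0$. For any $\sigma\le0$, the inequality $Z'\le\lambda Z$ forces $U$ to reach zero in finite time. At that moment $z=Z<0$ and $j=J\le0$. Hence $V<0$ from then on, and the solution is unbounded by Lemma~\ref{l:mono}.
\end{proof}

\begin{Lemma}\label{l:shoot}
Let $\sigma(c)\ge0$. If $\psi_c^+$ overshoots, there is a steep right front other than $\psi_c^+$. If $c=\cl$, there is a left pulled front. These fronts have wake $\Gamma(c)$.
\end{Lemma}

\begin{proof}
Near the origin of $S_0$, the manifold $\Wuu$ is a graph $Y=\rmO(U^2+V^2)$, and $\psi_c^+$ is a curve $V=\Psi(U)$ on it. Fix a small $U_0\in(0,\lambda/2)$, with $U_0<B/2$ if $B>0$. On this graph, $V'=-dU+\rmO(U^2)<0$ where $V=0$ and $0<U\le U_0$. The sector $\{0<U\le U_0,\ 0<V\le\Psi(U)\}$ is therefore backward invariant. Its edge $U=U_0$ is a connected family of excursions that contains $\psi_c^+$. The same construction with $\psi_c^-$, followed by reflection, gives a family of kind (c). That family contains $\mathcal R\psi_c^-$, which is high by Lemma~\ref{l:psi}(i).

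In each family, members with small initial $V$ reach $V=0$ almost at once, with $V'<0$. For kind (b), this happens while $U<B/2$, so (L1) holds. For kind (c), we have $Q<4\lambda/5$. Lemma~\ref{l:amp} then gives $P<0$ on $[\tau_2,\tau_3]$, which excludes (H3) and implies (L2).

By (S), each family has a persistent member other than $\psi_c^+$ or $\mathcal R\psi_c^-$. Proposition~\ref{p:per} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $c_-\le c_+$ be the smallest speeds in $[\cl,\infty)$ at which $\sigma\ge0$ and $\sigma\ge\kappa$, respectively. By Lemma~\ref{l:psi}(ii), $\psi_c^+$ is high for $c\ge c_+$. Define
\[
\cs=\inf\{c\ge c_-:\ \psi_{c'}^+\text{ overshoots for all }c'>c\}\in[c_-,c_+].
\]
Lemma~\ref{l:shoot} provides the front for every $c>\cs$. Since undershooting is open, $\psi_{\cs}^+$ does not undershoot. In view of Lemma~\ref{l:psi}(iii), this shows that
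\begin{equation}\label{strict}
\cs>c_-\qquad\text{if }\sigma(c_-)=0 .
\end{equation}

Suppose that $\cs>\cl$. Either $c_-=\cl$ or $\sigma(c_-)=0$, so $\cs>c_-$. Since overshooting is open, the definition of $\cs$ shows that $\psi_{\cs}^+$ does not overshoot either. It is therefore persistent, and by Proposition~\ref{p:per} it is a pushed front.

Suppose that $\cs=\cl$. If $\psi_{\cs}^+$ is persistent, it is a transitional front. Otherwise it overshoots, and Lemma~\ref{l:shoot} gives a right pulled front. In all cases, the properties of the wake follow from Proposition~\ref{p:per}.\qed

\subsection{The pushed case: proof of Theorem~\ref{t:pushed}}

If $\sigma(\cl)\le0$, then $\sigma(c_-)=0$, and \eqref{strict} gives $\cs>\cl$. For $a\le1/3$ we have $\alpha\le B^2$, while $\mu^2=d<\alpha$ at $\cl$ by \eqref{vieta}. Hence $\sigma(\cl)=\mu-B<0$.

A pushed or transitional front is a bounded translate of $\psi_c^+$ or $\psi_c^-$. By Lemmas~\ref{l:psi} and \ref{l:mono}, $\psi_c^-$ is always unbounded, and $\psi_c^+$ is unbounded unless \eqref{window} holds.\qed

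\subsection{The pulled case: proof of Theorem~\ref{t:pulled}}

The left front is given by Lemma~\ref{l:shoot}. If $\sigma(\cl)\ge\kappa(\cl)$, then $\psi_{\cl}^+$ is high, and the same lemma gives a right pulled front with the same wake. Since $\sigma-\kappa$ increases, \eqref{window} fails for all $c\ge\cl$, and there is no pushed front.

At $c=\cl$, \eqref{vieta} and \eqref{gap} give $\alpha\le(\mu+\kappa)^2\le\frac{25}{16}\mu^2$. For $a\ge2/5$ it follows that
\[
\mu-\kappa\ge\frac34\mu\ge\frac35\sqrt\alpha\ge\frac{3\sqrt6}{25}>\frac{\sqrt2}5\ge B,
\]
that is, $\sigma(\cl)>\kappa(\cl)$.\qed

\section{Discussion}\label{s:disc}

We have constructed pattern-forming fronts on the whole region \eqref{hyp}. There is a pushed front for $a\le1/3$, and there are two pulled fronts and no pushed front for $a\ge2/5$. The bound on $\eps$ enters only through Lemma~\ref{l:lin}. It does not force a separation of the spatial eigenvalues, since \eqref{gap} permits $\lambda$ to be close to $\mu_2$.

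For small $\eps$, singular perturbation theory gives information that our argument does not. We have not shown that $\Gamma(c)$ is hyperbolic, so we obtain no rate of convergence in the wake. We have not shown that the pushed speed is unique within \eqref{window}. Nor do we recover the slower pulled fronts that \cite{CS} finds alongside the pushed front for $(3-\sqrt6)/6<a\le1/3$, because our estimates use $\sigma\ge0$. Stability and selection in \eqref{pde} also remain open on the region \eqref{hyp}. The results of \cite{ACRS1,ACR} reduce these questions to spectral conditions, which \cite{ACRS2,ACRS3} verify for small $\eps$.

Finally, for $\gamma=0$ a gap $\alpha^2/4<\eps\le\alpha^2/3$ remains between Theorem~\ref{t:pulled} and the obstruction in Remark~\ref{r:sharp}. At its upper end all three eigenvalues collide and $D$ vanishes, so the amplitude estimate \eqref{int} would have to be replaced.

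\end{document}
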